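# Steenrod operations on de Rham cohomology by counting dimensions of faces

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of both of Scavia's main theorems on Steenrod operations in the de Rham cohomology of smooth stacks. The hardest assertions are that negative operations vanish and that $P^0$ is induced by Frobenius. We deduce them from the fact that a face of an $n$-simplex has dimension at most $n$. The argument uses neither crystalline cohomology nor approximation by schemes, and it applies to every smooth algebraic stack.

## 1. Statements and previous work

Let $k$ be a field of characteristic $p>0$ and $X$ a smooth algebraic stack over $k$. Let $H^*_{\rm dR}(X)$ be the hypercohomology of $\Omega=\Omega^*_{X/k}$ on the big étale site of $X$. The Hodge filtration $F^jH^*_{\rm dR}(X)$ is the image of $H^*(X,\Omega^{\ge j})$.

**Theorem A.** *For $i\in\mathbb Z$ there are additive operations on $H^*_{\rm dR}(X)$, natural in $X$: for $p=2$, operations $\mathrm{Sq}^i$ of degree $i$; for $p>2$, operations $P^i$ and $\beta P^i$ of degrees $2i(p-1)$ and $2i(p-1)+1$. They have the following properties.*

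*(i) Let $|x|=q$. Then $\mathrm{Sq}^qx=x^2$, and $\mathrm{Sq}^ix=0$ for $i>q$. Likewise $P^ix=x^p$ for $2i=q$, and $P^ix=0$ for $2i>q$.*

*(ii) The Cartan formulas [M1, p. 165] hold.*

*(iii) The Adem relations [M1, Theorem 4.7] hold.*

*(iv) All operations with $i<0$ vanish. The operation $\mathrm{Sq}^0$, respectively $P^0$, is the composite*
$$H^*_{\rm dR}(X)\to H^*(X,\mathcal O)\to H^*(X,\mathcal H^0(\Omega))\to H^*_{\rm dR}(X).$$
*The outer maps are the edge maps of the Hodge and conjugate spectral sequences. The middle map is induced by the Frobenius $\mathcal O\to\mathcal H^0(\Omega)\subset\mathcal O$.*

*(v) Suppose that $p>2$, that $k$ is perfect, and that $X$ lifts to a smooth algebraic stack over $W_2(k)$. Then $H^*_{\rm dR}(X)$ has a graded derivation $\beta$ of degree $1$ with $\beta P^i=\beta\circ P^i$ for all $i$.*

Put $\mathrm{Sq}=\sum\mathrm{Sq}^i$ and $P=\sum P^i$. The operations are called *trivial* if $\mathrm{Sq}(x)=x^2$, respectively $P(x)=x^p$, for all $x$. Over $\mathbb F_2$, Totaro [T, Theorem 11.1] computed
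$$H^*_{\rm dR}(BO_{2r})=\mathbb F_2[u_1,\dots,u_{2r}],\qquad H^*_{\rm dR}(BSO_n)=\mathbb F_2[u_2,\dots,u_n],$$
$$H^*_{\rm dR}(BO_{2r+1})=\mathbb F_2[v_1,c_1,u_2,\dots,u_{2r+1}]/(v_1^2).$$
Here $|u_i|=i$, $|v_1|=1$ and $|c_1|=2$. Set $u_0=1$, and set all other unlisted $u_i$ equal to $0$.

**Theorem B.** *Let $k=\mathbb F_p$.*

*(a) For a finite discrete group $G$, the canonical isomorphism $H^*_{\rm dR}(BG)\cong H^*(G,\mathbb F_p)$ commutes with Steenrod operations.*

*(b) If $G$ is split reductive and $p$ is not a torsion prime for $G$, the operations on $H^*_{\rm dR}(BG)$ are trivial.*

*(c) Let $p=2$. For $BO_n$ and $BSO_n$,*
$$\mathrm{Sq}(u_{2a})=u_{2a}^2,\qquad \mathrm{Sq}(u_{2a+1})=u_{2a+1}^2+u_{4a+1}+\sum_{t=0}^{2a-1}u_{2a-t}u_{2a+1+t}.$$
*For $BO_{2r+1}$, also $\mathrm{Sq}(v_1)=0$ and $\mathrm{Sq}(c_1)=c_1^2$. The operations are nontrivial for $O_n$ with $n\ge2$ and for $SO_n$ with $n\geq3$.*

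### Previous work

These are Theorems 1.4 and 1.5 of Scavia [S], who built on work of Epstein, May and Drury. He proves (iv) for quotients of smooth quasi-projective schemes by linear algebraic groups. He proves (v) for lifts of finite type with affine diagonal.

For (iv), Scavia approximates $X$ by schemes and uses the crystalline Poincaré lemma to replace $\Omega$ by a sheaf of rings. He then compares his operations with Epstein's [E], for which the result is known. For (v) and B(a), he constructs the operations a second time, on Čech cochains, and proves another comparison theorem.

I know of no later proof of the two theorems. The analogue of (iv) for ungraded cosimplicial rings is classical ([E], [Pr]; see [Pe] for a recent use). To apply that analogue to de Rham cohomology, one must still replace the de Rham complex by a cosimplicial ring.

### What is new

We prove (iv) directly on cochains, for any sheaf of nonnegatively graded commutative differential graded algebras (Lemma 1). The same cochain model serves throughout. This removes the approximation, the crystalline site and both comparison theorems. It also removes the extra hypotheses in (iv) and (v); the extension of (iv) is raised as a question in [S, §6].

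For B(b), a Hodge filtration argument replaces the reduction to a maximal torus and projective space. For B(c), a generating function replaces a double induction.

The cochain model is not new: it combines [G] and [HS], as in [M2] and [CC]. Lemma 1 adapts the classical dimension argument for spaces [M1, §8]; a related count for spectral sequences appears in [CC, §3]. Like Scavia, we take (i)–(iii) from May's general theory, and the cohomology rings of classifying stacks from Totaro. No result of [S] is used.

We have adjusted the wording of the arXiv version of [S] in three places.

- The third group in (iv) is written there as $H^*(X,\mathcal O)$. We write the source of the conjugate edge map, as his proof does.
- In (c), the convention "$u_i=0$ for $i>2r$" is read as "for $i>n$".
- Nontriviality is asserted there for $O_1=\mu_2$ as well. That case must be excluded, because the stated formulas for $v_1$ and $c_1$ say that $\mathrm{Sq}$ is squaring.

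## 2. Three classical facts

We use cohomological grading and Koszul signs. Let $C(S)$ denote the normalized integral chains of a simplicial set $S$, placed in degrees $\le0$. Let $\mathcal E$ be the Barratt–Eccles $E_\infty$ operad, so that $\mathcal E(r)$ is a free $\mathbb Z[\Sigma_r]$-resolution of $\mathbb Z$.

**(F1)** [BF, §2] The complex $C(S)$ is an $\mathcal E$-coalgebra, naturally in $S$, extending the Alexander–Whitney diagonal. In particular, each $e\in\mathcal E(r)$ of degree $-m$ gives a natural map $e:C(S)\to C(S)^{\otimes r}$ that raises dimension by $m$.

Let $\alpha\in\Sigma_p$ be the cyclic permutation, $\pi=\langle\alpha\rangle$, and $N=1+\alpha+\dots+\alpha^{p-1}$. Let $W$ be the free $\mathbb Z[\pi]$-resolution of $\mathbb Z$ with generators $e_m$ of degree $-m$, where
$$de_{2m+1}=(\alpha-1)e_{2m},\qquad de_{2m}=Ne_{2m-1},\qquad e_m=0\ \text{ for }m<0.$$
Fix a $\pi$-equivariant map of resolutions $W\to\mathcal E(p)$. Every $\mathcal E$-algebra $K$ then has a chain map $\theta:W\otimes_\pi K^{\otimes p}\to K$.

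If $K$ is an $\mathcal E$-algebra over $\mathbb F_p$ and $f$ is a cocycle of degree $q$, put $D_m[f]=[\theta(e_m\otimes f^{\otimes p})]$. On $H^q(K)$ define
$$\mathrm{Sq}^i=D_{q-i},\qquad P^i=\lambda D_{(q-2i)(p-1)},\qquad \beta P^i=\lambda D_{(q-2i)(p-1)-1}.$$
Here $\lambda=\lambda(i,q)\in\mathbb F_p^\times$ is May's normalizing constant [M1, §5]. We will not need its value.

**(F2)** ([M1, §§2–5]; in operadic language, [KM, Part I, §7].) For every $\mathcal E$-algebra over $\mathbb F_p$, these operations are well defined, additive and natural, and they satisfy (i)–(iii).

**(F3)** [M1, §§7–8] On the $\mathbb F_p$-cochains of a simplicial set they give the usual Steenrod operations. In that case $\mathrm{Sq}^0$, respectively $P^0$, is the identity.

## 3. Cosimplicial algebras

A *cdga* is a graded-commutative differential graded ring concentrated in degrees $\ge0$.

Let $B=(B^n)_{n\geq 0}$ be a cosimplicial cdga. Let $K(B)$ be the complex whose elements of degree $q$ are the families of additive maps
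$$f:C(\Delta^n)\to B^n\qquad(n\ge0)$$
that have degree $q$ and commute with all cosimplicial operators.

Write $\iota_n$ for the top simplex of $\Delta^n$. By Yoneda's lemma, $f$ is determined by the elements $f(\iota_n)\in B^n$. These can be any elements of degree $q-n$ killed by all codegeneracies. So $K(B)$ is the usual normalized total complex. It is defined for any cosimplicial complex in degrees $\geq 0$, and it is an exact functor.

Because the multiplication $\mu$ of $B^n$ is associative and graded-commutative, (F1) makes $K(B)$ an $\mathcal E$-algebra by convolution, as in [HS]:
$$e(f_1,\dots,f_r)=(-1)^{|e|\sum|f_i|}\,\mu\circ(f_1\otimes\dots\otimes f_r)\circ e.\tag{1}$$
If $B^n=\mathrm{Map}(S_n,\mathbb F_p)$ for a simplicial set $S$, this is the cochain algebra in (F3).

For a cdga over $\mathbb F_p$, define $\Phi(b)=b^p$ in degree $0$ and $\Phi=0$ in positive degrees. This map is additive. It is a chain map because $d(b^p)=0$.

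**Lemma 1.** *Let $B$ be a cosimplicial cdga over $\mathbb F_p$. On $H^*(K(B))$, the operations with $i<0$ vanish, and $\mathrm{Sq}^0$, respectively $P^0$, is induced by $\Phi$.*

*Proof.* Let $f\in K(B)$ have degree $q$. We evaluate $\theta(e_m\otimes f^{\otimes p})$ on $\iota_n$. By (1), the value is a linear combination, with coefficients independent of $B$ and $f$, of products
$$f(\sigma_1)\cdots f(\sigma_p).$$
Here the $\sigma_j$ are faces of $\Delta^n$ whose dimensions $d_j$ add up to $n+m$.

We have $d_j\le n$, since $\sigma_j$ is a face of $\Delta^n$. In a nonzero product we also have $d_j\le q$, since $f(\sigma_j)$ has degree $q-d_j$. So a nonzero product satisfies, for each $j$,
$$n+m=d_j+\sum_{l\ne j}d_l\ \le\ n+(p-1)q.\tag{2}$$
Hence $D_m=0$ on $H^q$ for $m>(p-1)q$. This covers all the operations with $i<0$.

Now let $m=(p-1)q$. Then (2) is an equality for every $j$, which forces $d_1=\dots=d_p=n=q$. So the value on $\iota_n$ is zero for $n\ne q$, and the value on $\iota_q$ is a universal multiple of $f(\iota_q)^p$. In other words, $\theta(e_m\otimes f^{\otimes p})$ is a universal multiple of $\Phi\circ f$.

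The zeroth operation on $H^q$ is therefore $c_q\Phi_*$, with $c_q\in\mathbb F_p$ independent of $B$. Take $B=\mathrm{Map}(S_\bullet,\mathbb F_p)$ for a simplicial $q$-sphere $S$. There $\Phi$ is the identity, and so is the zeroth operation, by (F3). Thus $c_q=1$. ∎

Write $B^{\ge j}$ for the part of $B$ of internal degree at least $j$.

**Lemma 2.** *Let $B$ be as in Lemma 1. If a class comes from $H^*(K(B^{\ge j}))$, then its image under each Steenrod operation comes from $H^*(K(B^{\ge pj}))$.*

*Proof.* If $f$ takes values in $B^{\ge j}$, then every product $f(\sigma_1)\cdots f(\sigma_p)$ lies in $B^{\ge pj}$. ∎

The next lemma is May's [M1, Proposition 2.3]. We include the proof.

**Lemma 3.** *Let $p>2$, let $\tilde K$ be an $\mathcal E$-algebra over $\mathbb Z/p^2$, and let $K=\tilde K/p$. Suppose that $0\to K\xrightarrow{p}\tilde K\to K\to0$ is exact. Then its connecting map $\beta$ is a graded derivation, and $\beta\circ P^i=\beta P^i$.*

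*Proof.* Lift a cocycle of $K$ to $a\in\tilde K$ and write $da=pb$. Then $\beta[a]=[b]$, so the Leibniz rule in $\tilde K$ shows that $\beta$ is a derivation.

Since $p$ is odd, $\alpha$ fixes $a^{\otimes p}$. Hence $d(a^{\otimes p})=pN(b\otimes a^{\otimes(p-1)})$, and
$$d\,\theta(e_{2m}\otimes a^{\otimes p})=p\left[\theta(e_{2m-1}\otimes a^{\otimes p})+\theta(Ne_{2m}\otimes b\otimes a^{\otimes(p-1)})\right].$$
Modulo $p$, both $a$ and $b$ are cocycles, and $Ne_{2m}=d\big((\alpha-1)^{p-2}e_{2m+1}\big)$. So the second term in the brackets is a coboundary in $K$. This gives $\beta D_{2m}=D_{2m-1}$. Take $2m=(q-2i)(p-1)$, where $q=|a|$. ∎

## 4. Proof of Theorem A

### The operations

We recall Godement's resolution [G, Appendix]. Let $\mathcal T$ be a topos with a conservative family $Q$ of points. Consider the monad
$$JM=\prod_{x\in Q}x_*x^{-1}M$$
on abelian sheaves. The functors $J$ and $\Gamma J$ are exact and take cdgas to cdgas. The cosimplicial sheaf $J^{\bullet+1}M$ is a resolution of $M$ by $\Gamma$-acyclic sheaves.

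For a complex of sheaves $A$ in degrees $\geq0$, put
$$K(\mathcal T,A)=K(\Gamma J^{\bullet+1}A).$$
This is exact in $A$ and computes $H^*(\mathcal T,A)$. If $A$ is a sheaf of cdgas, it is an $\mathcal E$-algebra whose product induces the cup product. For sheaves of cdgas over $\mathbb F_p$, we thus get Steenrod operations on $H^*(\mathcal T,A)$.

These operations are natural in the pair $(\mathcal T,A)$. Indeed, let $g:\mathcal T'\to\mathcal T$ be a morphism of topoi with conservative families $Q'$ and $Q$. Let $A\to g_*A'$ be a map of cdgas. If $Q$ contains the family $gQ'$, then projection and adjunction give a map $Jg_*\to g_*J'$ compatible with the monad structures. Iterating it gives a map of cosimplicial cdgas
$$\Gamma J^{\bullet+1}A\to\Gamma J'^{\,\bullet+1}A'.$$
This map induces the pullback on cohomology, so the pullback commutes with the operations. The case $g=\mathrm{id}$ shows that enlarging $Q$ does not change the operations. Hence they are independent of $Q$, and we may always arrange that $Q$ contains $gQ'$.

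### Parts (i)–(iii)

Take $\mathcal T$ to be the big étale topos of $X$, and $A=\Omega$. Geometric points of schemes over $X$ give a conservative family. Naturality in $X$ was just proved, and (i)–(iii) are (F2).

### Part (iv)

By Lemma 1, the negative operations vanish and the zeroth operation is induced by $\Phi:\Omega\to\Omega$. By its definition, $\Phi$ is the composite
$$\Omega\to\mathcal O\xrightarrow{\ b\mapsto b^p\ }\mathcal H^0(\Omega)\to\Omega.$$
The outer maps induce the two edge maps.

### Part (v)

Choose a smooth atlas of the lift of $X$. Let $\tilde U_\bullet$ be its Čech nerve, a simplicial algebraic space, and let $U_\bullet$ be the reduction modulo $p$. These have the same small étale topos $\mathcal T'$, which has enough points.

Restriction from the big étale topos of $X$ to $\mathcal T'$ preserves finite limits and all colimits. It is therefore the inverse image functor of a morphism of topoi. It takes $\Omega$ to $A=\Omega_{U_\bullet/k}$. By smooth descent [T, §1], it induces an isomorphism
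$$H^*_{\rm dR}(X)\cong H^*(\mathcal T',A),$$
which commutes with products and operations by naturality.

Since $k$ is perfect, $W_2(k)$ is flat over $\mathbb Z/p^2$ and $W_2(k)/p=k$. Since each $\tilde U_n$ is smooth over $W_2(k)$, the sheaf of cdgas $\tilde A=\Omega_{\tilde U_\bullet/W_2(k)}$ fits in an exact sequence
$$0\to A\xrightarrow{p}\tilde A\to A\to0.$$
Apply the exact functor $K(\mathcal T',-)$ and then Lemma 3. This proves Theorem A. ∎

**Remark.** These operations are the same as Scavia's. For a sheaf $A$ of cdgas over $\mathbb F_p$, the complex of sheaves $I:U\mapsto K((J^{\bullet+1}A)(U))$ is a resolution of $A$. Its terms are injective sheaves of $\mathbb F_p$-vector spaces, being summands of products of skyscraper sheaves. Formula (1) gives an equivariant map $W\otimes I^{\otimes p}\to I$. On $W\otimes A^{\otimes p}$ it is the augmentation tensored with the multiplication. Such a resolution and map are exactly the data that define the operations in [S, §2].

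## 5. Proof of Theorem B

### Part (a)

The forgetful functor is a conservative point of the topos of $G$-sets, and for this point $JM=\mathrm{Map}(G,M)$. Thus
$$\Gamma J^{\bullet+1}\mathbb F_p=\mathrm{Map}(G^{\bullet+1}/G,\mathbb F_p)$$
is the algebra of functions on the simplicial classifying space of $G$. By (F3), the resulting operations on $H^*(G,\mathbb F_p)$ are the topological ones.

Twisting $G$-sets by the universal torsor is the inverse image functor of a morphism from the big étale topos of $BG$ to the topos of $G$-sets. Together with $\mathbb F_p\to\Omega$, it gives a map $H^*(G,\mathbb F_p)\to H^*_{\rm dR}(BG)$ that commutes with the operations.

This map is the canonical isomorphism. Indeed, the cover $G\to *$ pulls back to the cover $\operatorname{Spec}\mathbb F_p\to BG$. The Čech complexes of these covers compute the two sides, and both are $\mathrm{Map}(G^\bullet,\mathbb F_p)$.

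### Part (b)

For a smooth affine group $G$, Totaro [T, Corollary 2.2] proves that
$$H^i(BG,\Omega^j)=H^{i-j}(G,\mathrm{Sym}^j\mathfrak g^*).$$
This vanishes for $i<j$, so
$$F^jH^n_{\rm dR}(BG)=0\qquad\text{for }n<2j.\tag{3}$$

Let $x\in F^jH^{2j}_{\rm dR}(BG)$. By Lemma 2, every operation takes $x$ into $F^{pj}$. By (3), $F^{pj}$ vanishes in degrees below $2pj$, which is the degree of $x^p$. Together with A(i), this gives
$$\mathrm{Sq}(x)=x^2,\quad\text{respectively}\quad P(x)=x^p,\qquad\text{for }x\in F^jH^{2j}_{\rm dR}(BG).\tag{4}$$

If $G$ is reductive and $p$ is not a torsion prime, then $H^i(BG,\Omega^j)$ also vanishes for $i>j$ [T, Theorem 9.1]. So $H^*_{\rm dR}(BG)=\bigoplus_jF^jH^{2j}_{\rm dR}(BG)$. Both sides of (4) are additive on this commutative ring, and (b) follows.

### Part (c)

We use the following description of Totaro's generators ([T, §§10–11]; see also [KS, §7.1]).

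1. We have $u_i\in F^{\lfloor i/2\rfloor}H^i_{\rm dR}$.

2. Let $s_m,t_m\in H^*_{\rm dR}(BO_2^r)$ be the pullbacks of $u_1,u_2$ from the $m$-th factor, and put $E_m(z)=\prod_{l\ne m}(1+t_lz)$. Restriction from $BO_{2r}$ to $BO_2^r$ is injective, and under it
$$\sum_a u_{2a}z^a=\prod_l(1+t_lz),\qquad \sum_a u_{2a+1}z^a=\sum_m s_mE_m(z).\tag{5}$$

3. Restriction from $O_{2r}$ to $SO_{2r}$ or to $SO_{2r-1}$ sends each $u_i$ to $u_i$, with our convention on unlisted classes.

4. For $O_{2r+1}=SO_{2r+1}\times\mu_2$, the $u_i$ come from the first factor. The class $c_1$ comes from $B\mathbb G_m$ via $\mu_2\subset\mathbb G_m$, and $v_1\in F^1H^1_{\rm dR}$.

These facts are computed in Hodge cohomology. They carry over to de Rham cohomology because the Hodge spectral sequences degenerate and, by (3), the classes $u_i$ and the formulas for them lift uniquely.

Consider $O_{2r}$ first. By (4), $\mathrm{Sq}(u_{2a})=u_{2a}^2$ and $\mathrm{Sq}(t_m)=t_m^2$.

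The class $u_1$ is the only nonzero element of $H^1_{\rm dR}(BO_2)$. It is therefore pulled back along the split surjection $O_2=\mathbb G_m\rtimes\mathbb Z/2\to\mathbb Z/2$. By (a), $\mathrm{Sq}(s_m)=s_m+s_m^2$.

Write $E_m(z)=\sum_a\varepsilon_{m,a}z^a$, so that $u_{2a+1}=\sum_ms_m\varepsilon_{m,a}$. The Cartan formula gives
$$\mathrm{Sq}(u_{2a+1})=\sum_m(s_m+s_m^2)\varepsilon_{m,a}^2=u_{2a+1}^2+\sum_ms_m\varepsilon_{m,a}^2.$$
The product of the two series in (5) is $\sum_ms_m(1+t_mz)E_m(z)^2$, and $E_m(z)^2=\sum_a\varepsilon_{m,a}^2z^{2a}$. Comparing coefficients of $z^{2a}$ gives
$$\sum_ms_m\varepsilon_{m,a}^2=\sum_{i+j=2a}u_{2i}u_{2j+1}=u_{4a+1}+\sum_{t=0}^{2a-1}u_{2a-t}u_{2a+1+t}.$$
The last equality holds because both sides run over the unordered pairs of indices with sum $4a+1$.

This proves the formulas for $O_{2r}$. Facts 3 and 4 give them for the other groups by naturality.

Next, $\mathrm{Sq}(c_1)=c_1^2$ by (b) for $\mathbb G_m$. Since $v_1\in F^1$, part A(iv) gives $\mathrm{Sq}^iv_1=0$ for $i\le0$. Hence $\mathrm{Sq}(v_1)=v_1^2=0$.

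Finally, $\mathrm{Sq}^0u_1=u_1\ne0$ for $O_2$. For $O_n$ and $SO_n$ with $n\ge3$, we have $\mathrm{Sq}^2u_3=u_2u_3+u_1u_4+u_5\ne0$. So the operations are nontrivial in these cases. ∎

## References

[BF] C. Berger and B. Fresse, *Combinatorial operad actions on cochains*, Math. Proc. Cambridge Philos. Soc. 137 (2004); arXiv:math/0109158.

[CC] D. Chataur and J. Cirici, *Sheaves of E-infinity algebras and applications to algebraic varieties and singular spaces*, arXiv:1811.08642.

[E] D. B. A. Epstein, *Steenrod operations in homological algebra*, Invent. Math. 1 (1966).

[G] R. Godement, *Topologie algébrique et théorie des faisceaux*, Hermann, 1958.

[HS] V. Hinich and V. Schechtman, *On homotopy limit of homotopy algebras*, in Lecture Notes in Math. 1289, Springer, 1987.

[KM] I. Kriz and J. P. May, *Operads, algebras, modules and motives*, Astérisque 233 (1995).

[KS] D. Kubrak and F. Scavia, *Eilenberg–Moore spectral sequence and Hodge cohomology of classifying stacks*, arXiv:2208.13551.

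[M1] J. P. May, *A general algebraic approach to Steenrod operations*, in Lecture Notes in Math. 168, Springer, 1970, 153–231.

[M2] J. P. May, *Operads and sheaf cohomology*, preprint, 2003.

[Pe] A. Petrov, *Non-decomposability of the de Rham complex and non-semisimplicity of the Sen operator*, arXiv:2302.11389.

[Pr] S. Priddy, *Mod p right derived functor algebras of the symmetric algebra functor*, J. Pure Appl. Algebra 3 (1973).

[S] F. Scavia, *Steenrod operations on the de Rham cohomology of algebraic stacks*, J. Inst. Math. Jussieu; arXiv:2010.04149. Numbering follows the arXiv version.

[T] B. Totaro, *Hodge theory of classifying stacks*, Duke Math. J. 167 (2018); arXiv:1703.03545. Numbering follows the journal version.
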